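\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\gen}{\mathbf{gen}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Tikhonov's theorem on the genus]{A short proof of Tikhonov's theorem on the genus of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tikhonov proved that quaternion division algebras with the same maximal subfields may lose this property on passing to matrix algebras, or after tensoring with a division algebra of odd degree. We give a simpler proof. We extend the ground field until every quadratic extension splits every quaternion algebra. This kills no Brauer class over a finite separable extension without quadratic subextensions, and the generic maximal subfield of an algebra of degree greater than $2$ is such an extension. The resulting field does not depend on the algebras.
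\end{abstract}

\maketitle

Let $\cD$ be a central division algebra of finite degree over a field $F$. Its genus $\gen(\cD)\subset\Br(F)$ consists of the classes of those central division $F$-algebras whose maximal subfields are, up to $F$-isomorphism, exactly those of $\cD$. A survey of this notion is given in \cite{ChRaRa15}.

Chernousov, Rapinchuk and Rapinchuk \cite[footnote 1 and Remark 2.2]{ChRaRa20} asked the following.

\medskip

{\it If $\cD$ and $\cD'$ lie in one genus and $l>1$, must the maximal subfields of $M_l(\cD)$ and $M_l(\cD')$ coincide?}

\medskip

{\it Suppose that $\gen(\cD_1)=\gen(\cD_1')$ and $\gen(\cD_2)=\gen(\cD_2')$, where $\cD_1$ and $\cD_2$ have coprime degrees. Must $\cD_1\otimes\cD_2$ and $\cD_1'\otimes\cD_2'$ lie in one genus?}

\medskip

Tikhonov \cite[Theorem 5]{Ti} showed that both answers are negative. We reprove his theorem, in a stronger form, as Theorem \ref{th:main} below.

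The proof in \cite{Ti} fixes in advance the maximal subfield that is to distinguish the algebras. To protect it, the construction treats only selected quadratic extensions, and three conditions are carried through a transfinite induction by means of Severi--Brauer varieties and ramification. We treat all quadratic extensions alike and distinguish the algebras by a generic maximal subfield. The only property that has to persist is then the absence of quadratic subextensions, and it persists under any regular extension.

Towers of function fields of quadrics were used to put two quaternion algebras in one genus in \cite[\S2]{GaSa10}, where the idea is credited to Rost, McKinnie, Wadsworth, Schacher and Goldstein. Meyer \cite{Me14} treated all quaternion algebras at once. Propositions \ref{p:step} and \ref{p:tower} adapt this construction. Proposition \ref{p:generic} records classical properties of the generic element (cf.\ \cite{Sa80}), and purely transcendental extensions are also used to separate algebras in \cite[\S8]{ChRaRa24}. Our contribution is the way these are combined. All three propositions are proved in full.

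All fields have characteristic different from $2$. For an extension $E/M$ we write $\cS_E=\cS\otimes_M E$, and $\res_{E/M}\colon\Br(M)\to\Br(E)$ is the restriction map. A maximal subfield of a central simple algebra of degree $m$ is a subfield of degree $m$ over the center. An extension of degree $m$ embeds in the algebra if and only if it splits it \cite[Chapter 13]{Pi82}. Division algebras remain division algebras over purely transcendental extensions, and an algebra split by a directed union of fields is split by one of them.

Recall that $E/M$ is regular if $E\otimes_M\overline M$ is a field. Regularity passes to towers and to directed unions. If $E/M$ is regular and $N/M$ is finite and separable, then $NE:=N\otimes_M E$ is a field, and the normal closures of $N/M$ and $NE/E$ have the same Galois group. In particular, if $N/M$ has no quadratic subextension, then neither has $NE/E$.

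Apart from such basic facts, the proof of the theorem uses only the Cassels--Pfister subform theorem \cite[Chapter IX, Theorem 2.8]{Lam}:

\medskip

{\it Let $\varphi$ and $\psi$ be nondegenerate quadratic forms over $M$, with $\varphi$ anisotropic. If $\varphi$ represents $\psi(x_1,\dots,x_r)$ over the rational function field $M(x_1,\dots,x_r)$, then $\psi$ is isometric to a subform of $\varphi$.}

\medskip

As in \cite{Ti}, let $\cA$ and $\cB$ be non-isomorphic quaternion division algebras over $F$. Tikhonov's conditions on a finite separable extension $K/F$ are:

(A) $K^*$ has an element $d$ outside $F^*{K^*}^2$;

(B) $\cB_K$ is not split;

(C) $\cB_{K(\sqrt d)}$ is split and $\cA_{K(\sqrt d)}$ is not.

\noindent We shall use only (C) and the inequality $[K:F]>1$, which follows from (A). In fact any suitable splitting field can take the place of $K(\sqrt d)$, as in the next example.

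\begin{example}\label{ex:Q}
Over $\mathbb Q$, both $\cA=(-1,-1)$ and $\cB=(-1,3)$ are division algebras. The field $\mathbb R$ splits $\cB$ and all central simple $\mathbb Q$-algebras of odd degree, but it does not split $\cA$.
\end{example}

We first deal with one quaternion algebra and one quadratic extension.

\begin{proposition}\label{p:step}
Let $M$ be a field and $a,b,c\in M^*$, with $c$ not a square. Put
$$
q=ax^2+by^2-abz^2,\qquad M'=M(x,y,z)(\sqrt{cq}),
$$
where $x,y,z$ are variables. Then $M'/M$ is regular, and

{\rm(1)} $M'(\sqrt c)$ splits $(a,b)$;

{\rm(2)} $\res_{M'/M}$ is injective.
\end{proposition}

\begin{proof}
The polynomial $cq$ is irreducible over $\overline M$, so it is not a square in $\overline M(x,y,z)$. Hence $M'/M$ is regular.

(1) The field $M'(\sqrt c)$ contains $\sqrt q$, and $q$ is the square of the pure quaternion $u=xi+yj+zij$ of $(a,b)$. Thus $u-\sqrt q$ is a zero divisor.

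(2) Suppose that $M'$ splits a central division $M$-algebra $\cD\ne M$. The division algebra $\cD_{M(x,y,z)}$ is split by the quadratic extension $M'$, so it has degree $2$ and contains $M'$. Therefore $\cD=(a',b')$ for some $a',b'\in M^*$, and $cq$ is the square of a pure quaternion of $\cD_{M(x,y,z)}$. In other words, the anisotropic $M$-form $\varphi=\langle a',b',-a'b'\rangle$ represents $cq$ over $M(x,y,z)$. By the subform theorem, $\varphi\cong c\langle a,b,-ab\rangle$. The determinants of these forms are $-1$ and $-c$ modulo squares, so $c$ is a square, a contradiction.
\end{proof}

We now apply this to all triples $(a,b,c)$.

\begin{proposition}\label{p:tower}
Every field $M$ has a regular extension $L$ such that

{\rm(1)} every quadratic extension of $L$ splits every quaternion $L$-algebra;

{\rm(2)} $\res_{NL/N}$ is injective for every finite separable extension $N/M$ without quadratic subextensions, in particular for $N=M$.
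\end{proposition}

\begin{proof}
For each triple $a,b,c\in M^*$ with $c$ not a square, adjoin to $M$ three new variables and the corresponding root $\sqrt{cq}$. Call the resulting field $M^+$. It is the directed union of the subfields $M_\Sigma$ obtained from finite sets $\Sigma$ of triples.

Let $N$ be as in (2). None of the elements $c$ is a square in $N$, and non-squares remain non-squares in regular extensions. So $M_\Sigma$ is obtained from $M$, and $NM_\Sigma$ from $N$, by finitely many applications of Proposition \ref{p:step}. Passing to the union, we see that $M^+/M$ is regular and $\res_{NM^+/N}$ is injective.

Put $M_0=M$, $M_{i+1}=M_i^+$ and $L=\bigcup_i M_i$. These fields are regular over $M$. Hence $NM_i/M_i$ has no quadratic subextension, so each map $\res_{NM_{i+1}/NM_i}$ is injective. This gives (2). Any $a,b,c\in L^*$ lie in some $M_i$, and if $c$ is not a square in $L$, then $M_{i+1}(\sqrt c)$ splits $(a,b)$. This gives (1).
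\end{proof}

The extensions $N$ that we need come from generic elements. For any field $P$, let $P(t)=P(t_1,t_2,\dots)$ be the rational function field in countably many variables.

\begin{proposition}\label{p:generic}
Let $\cS$ be a central simple $F$-algebra of degree $m>2$. Then $\cS_{F(t)}$ has a maximal subfield $N$ such that

{\rm(1)} $N/F(t)$ is separable and has no quadratic subextension;

{\rm(2)} a central simple $F$-algebra split by $N$ is split by every splitting field of $\cS$.
\end{proposition}

\begin{proof}
Choose a basis $e_1,\dots,e_{m^2}$ of $\cS$. Let $\xi=\sum t_ie_i$, let $p=T^m+s_1T^{m-1}+\dots+s_m$ be its reduced characteristic polynomial, and put $N=F(t)[\xi]$.

Let $P$ be any splitting field of $\cS$, and identify $\cS_P$ with $M_m(P)$. The entries of $\xi$ are then independent variables generating $P(t_1,\dots,t_{m^2})$. Let $v$ be the first standard basis vector and $g$ the matrix with columns $v,\xi v,\dots,\xi^{m-1}v$. It is invertible, since it specializes to the identity when $\xi$ specializes to the shift matrix, and $g^{-1}\xi g$ is the companion matrix of $p$. So $P(t_1,\dots,t_{m^2})$ is generated over $P$ by $s_1,\dots,s_m$ and the entries in the last $m-1$ columns of $g$. There are $m^2$ of these generators, so they are algebraically independent. Thus
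$$
P(t)=k(s_1,\dots,s_m),
$$
where $k/P$ is purely transcendental and $p$ is the general polynomial of degree $m$ over $k$.

(1) It follows that $p$ is separable and has the full symmetric group as its Galois group over $P(t)$, hence also over $F(t)$. So $N\cong F(t)[T]/(p)$ is a field of degree $m>2$ over $F(t)$ with no proper intermediate fields.

(2) The field $N$ embeds in $P(t)(\theta)$, where $\theta$ is a root of $p$. Solving $p(\theta)=0$ for $s_m$ gives $P(t)(\theta)=k(s_1,\dots,s_{m-1},\theta)$. This field has transcendence degree $m$ over $k$, so it is purely transcendental over $k$, and hence over $P$. An $F$-algebra split by $N$ is split by this field, and therefore by $P$.
\end{proof}

Items (1)--(3) of the next theorem are \cite[Theorem 5]{Ti}, except that $L$ no longer depends on $\cA$ and $\cB$.

\begin{theorem}\label{th:main}
Every field $F$ of characteristic different from $2$ has a regular extension $L$ for which $\res_{L/F}$ is injective and the following holds.

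$(*)$ If $\cS$ and $\cS'$ are central simple $F$-algebras of the same degree $m>2$, and some extension of $F$ splits $\cS$ but not $\cS'$, then some maximal subfield of $\cS_L$ does not embed in $\cS'_L$.

Moreover, for all non-isomorphic quaternion division $F$-algebras $\cA$ and $\cB$:

{\rm(1)} $\cA_L$ and $\cB_L$ are division algebras with the same genus;

{\rm(2)} if an extension $K/F$ of degree $n$ satisfies {\rm(A)--(C)}, then the maximal subfields of $M_n(\cA_L)$ and $M_n(\cB_L)$ are not the same;

{\rm(3)} if such a field $K$ splits a central division $F$-algebra $\cC$ of exponent $n$, then $\cC_L$ is a division algebra of exponent $n$, and the maximal subfields of $\cA_L\otimes\cC_L$ and $\cB_L\otimes\cC_L$ are not the same.
\end{theorem}

\begin{proof}
Let $L$ be given by Proposition \ref{p:tower} for $M=F(t)$. Then $L/F$ is regular and $\res_{L/F}$ is injective.

To prove $(*)$, take the maximal subfield $N$ of $\cS_{F(t)}$ from Proposition \ref{p:generic}. It does not split $\cS'$, so by Proposition \ref{p:tower}(2) neither does $NL=N\otimes_{F(t)}L$. Hence $NL$ is a maximal subfield of $\cS_L$ that does not embed in $\cS'_L$.

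(1) Since $\res_{L/F}$ is injective, $\cA_L$ and $\cB_L$ are division algebras. By Proposition \ref{p:tower}(1), each of them contains every quadratic extension of $L$.

(2) We have $n>1$, and $K(\sqrt d)$ splits $M_n(\cB)$ but not $M_n(\cA)$. Apply $(*)$.

(3) The degree of $\cC$ is a multiple of its exponent and divides $[K:F]$, so it equals $n$. By injectivity of $\res_{L/F}$, the algebra $\cC_L$ has degree and exponent $n$, so it is a division algebra. The field $K(\sqrt d)$ splits $\cB\otimes\cC$ but not $\cA\otimes\cC$, and $(*)$ applies again.
\end{proof}

\begin{corollary}\label{cor:answers}
Over a suitable field $L$ there are quaternion division algebras $\cD$ and $\cD'$ of the same genus such that

{\rm(1)} for every $l>1$, the maximal subfields of $M_l(\cD)$ and $M_l(\cD')$ are not the same;

{\rm(2)} for every odd $n>1$, some central division $L$-algebra $\cC$ of degree and exponent $n$ satisfies $\gen(\cD\otimes\cC)\ne\gen(\cD'\otimes\cC)$.
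\end{corollary}

\begin{proof}
Take $L$ from Theorem \ref{th:main} for $F=\mathbb Q$, and put $\cD=\cA_L$ and $\cD'=\cB_L$, with $\cA$ and $\cB$ as in Example \ref{ex:Q}. For every $n$ there is a central division $\mathbb Q$-algebra $\cC_0$ of degree and exponent $n$ \cite[Chapter 18]{Pi82}, and $\cC=(\cC_0)_L$ has the same degree and exponent. For odd $n$, both $\cD\otimes\cC$ and $\cD'\otimes\cC$ are division algebras, since the factors have coprime degrees. The field $\mathbb R$ splits $M_l(\cB)$ and $\cB\otimes\cC_0$, but neither $M_l(\cA)$ nor $\cA\otimes\cC_0$. Both claims now follow from $(*)$.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{th:main}(2) holds for every $n>1$, whether or not a field $K$ exists. Write $\cB=(a,b)$. The field $F(x,y,z)(\sqrt q)$ splits $\cB$. If it split $\cA$, the proof of Proposition \ref{p:step}(2) with $c=1$ would show that the pure quaternions of $\cA$ and of $\cB$ are isometric. This would give $\cA\cong\cB$ by \cite[Chapter III, Theorem 2.5]{Lam}. So $(*)$ applies to $M_n(\cB)$ and $M_n(\cA)$.
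\end{remark}

\end{document}
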